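\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dq}{\mathcal{D}_q}
\def\pfq#1#2#3#4{{}_{#1}\varphi_{#2}\biggl(\genfrac..{0pt}{}{#3}{#4};q,q\biggr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Matrix-valued Askey-Wilson polynomials of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Irreducible matrix-valued analogues of the full four-parameter family of Askey-Wilson polynomials are constructed for every size. They depend on a fifth parameter as well. The weight, the squared norms, the three-term recurrence relation and the polynomials themselves are given explicitly. The polynomials are eigenfunctions of two commuting $q$-difference operators of Askey-Wilson type. The family is closed under the Askey-Wilson derivative, which leads to Pearson equations and a Rodrigues formula. The matrix-valued Chebyshev polynomials attached by Aldenhoven, Koelink and Rom\'an to the quantum analogue of $(\mathrm{SU}(2)\times\mathrm{SU}(2),\diag)$ correspond to special values of the five parameters. A one-parameter subfamily gives the matrix-valued continuous $q$-ultraspherical polynomials predicted by these authors.
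\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Askey-Wilson polynomials \cite{AskeW} form the top level of the $q$-Askey scheme \cite{KoekLS}. They have an explicit weight and explicit norms, they satisfy a second order $q$-difference equation, and the Askey-Wilson derivative maps the family to itself. It is natural to ask for matrix-valued polynomials of arbitrary size that have all these properties and do not reduce to smaller size.

Explicit matrix-valued families have often been found through spherical functions, beginning with Gr\"unbaum, Pacharoni and Tirao \cite{GrunPT}. The pair $(\mathrm{SU}(2)\times\mathrm{SU}(2),\diag)$ gives matrix-valued Chebyshev polynomials \cite{KoelvPR}. Koelink, de los R\'ios and Rom\'an \cite{KoeldlRR} extended these to Gegenbauer polynomials, see also \cite{vPruiR}, \cite{KoelRZ}. For $2\times2$-families with more parameters we refer to \cite{PachZ}, \cite{CaldC}, and for a $2\times 2$-family of little $q$-Jacobi type to \cite{AldeKdlR}.

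The closest predecessor of this paper is the work of Aldenhoven, Koelink and Rom\'an \cite{AldeKR} on the quantum analogue of the same pair. They determine the weight and the norms \cite[Thm.~4.8]{AldeKR}, the recurrence relation, two $q$-difference operators and the matrix entries of the polynomials. Apart from $q$ and the size, their family has no parameter. In \cite[\S1]{AldeKR} they predict an extension to continuous $q$-ultraspherical polynomials by means of the Askey-Wilson derivative. Meereboer and Schl\"osser \cite{MeerS} have since developed the theory of matrix-valued spherical functions for general quantum symmetric pairs. The rank one examples that they identify are symmetric and non-symmetric Askey-Wilson polynomials. We are not aware of an earlier construction of the extension predicted in \cite{AldeKR}.

In this paper we extend the polynomials of \cite{AldeKR} to the whole Askey-Wilson family. For every size and all parameters $a,b,c,d$ in the unit disc, real or in conjugate pairs and not all zero, we obtain irreducible positive definite weights depending on a fifth parameter $f$. The corresponding polynomials have all the properties listed in the first paragraph. The orthogonality relations extend to parameters outside the unit disc. The predicted continuous $q$-ultraspherical family is a specialisation, and for it we also extend the LDU-decomposition and the expression in $q$-Racah polynomials of \cite{AldeKR}.

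We do not use quantum groups, and we have no quantum group interpretation for general parameters. Instead we view the matrix-valued recurrence relation as a scalar $q$-difference operator in two variables, one for the degree and one for the column. Its form is modelled on the Gelfand-Tsetlin formulas. It is built from two copies of the Heun operator of Askey-Wilson type of Baseilhac, Tsujimoto, Vinet and Zhedanov \cite{BaseTVZ}, and it is symmetric for a lattice version of the integrand of Gustafson's $C_2$ beta integral \cite{Gust}. Its polynomial eigenfunctions determine the asymptotics of the matrix-valued polynomials, and scattering theory \cite{Gero} then gives the weight.

Section \ref{sec:gen} contains the conventions and a lemma from scattering theory. All results are stated in Section \ref{sec:main}. The operator in two variables is studied in Section \ref{sec:two}. The weight is derived in Section \ref{sec:weight} and the $q$-difference equations in Section \ref{sec:qdiff}. Section \ref{sec:ultra} treats the continuous $q$-ultraspherical case.

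Throughout, $0<q<1$ and $\NN=\{0,1,\dots\}$. Basic hypergeometric series are as in \cite{GaspR}, and $(y_1,\dots,y_k)_n$ abbreviates $(y_1,\dots,y_k;q)_n$.

\section{Matrix-valued orthogonal polynomials}\label{sec:gen}

Rows and columns are numbered from $0$. As in \cite{AldeKR}, inner products have the form $\int P^\ast WQ$, so recurrence coefficients act from the right. A weight $W$ is \emph{irreducible} if there is no invertible constant matrix $C$ such that $C^\ast W(x)C$ has a fixed non-trivial block diagonal form. We put
\[
\lambda(z)=z+z^{-1},\qquad x=\mu(z)=\tfrac12\lambda(z),\qquad \breve P(z)=P(\mu(z)),\qquad (\eta_q\breve P)(z)=\breve P(qz).
\]
The Askey-Wilson derivative is
\[
(\Dq P)(x)=\frac{\breve P(q^{1/2}z)-\breve P(q^{-1/2}z)}{\mu(q^{1/2}z)-\mu(q^{-1/2}z)}.
\]
The leading term of $\Dq x^n$ is $[n]x^{n-1}$, where $[n]=q^{(1-n)/2}(1-q^n)/(1-q)$.

The next lemma is a standard type of result, cf. Geronimo \cite{Gero}. We prove the version that we need.

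\begin{lemma}\label{lem:jost}
Let $Q_{-1}=0$, $Q_0=I$ and
\begin{equation}\label{eq:monic}
xQ_n(x)=Q_{n+1}(x)+Q_n(x)X_n+Q_{n-1}(x)Y_n
\end{equation}
with real matrices $X_n,Y_n$. Let $G_n$ and $H$ be positive diagonal matrices such that $Y_n=G_{n-1}^{-1}G_n$, the matrix $G_nX_n$ is symmetric, $X_n=O(q^n)$ and $4^nG_n=H+O(q^n)$. Then
\[
S(z)=(1-z^2)\lim_{n\to\infty}(2z)^n\breve Q_n(z)
\]
exists and is holomorphic for $|z|<1$, it extends continuously to $|z|\le1$, and $S(0)=I$. If $S$ is invertible on the closed disc, then on $|z|=1$ the matrix $(S^{-1})^\ast HS^{-1}$ depends only on $x$, and
\[
\frac2\pi\int_{-1}^1Q_m^\ast\,(S^{-1})^\ast HS^{-1}\,Q_n\sqrt{1-x^2}\,dx=\delta_{m,n}G_n.
\]
\end{lemma}

\begin{proof}
The polynomials $R_n=Q_nG_n^{-1/2}$ satisfy $2xR_n=R_{n+1}A_{n+1}+R_nB_n+R_{n-1}A_n$, with $A_n=I+O(q^n)$ positive diagonal and $B_n=O(q^n)$ symmetric. Put $u_n=z^n\breve R_n$ and $v_n=z^n(\breve R_n-z\breve R_{n-1}A_n)$. These are polynomials in $z$, and
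\[
u_{n+1}A_{n+1}=v_n+u_n(z^2-zB_n),\qquad v_{n+1}=u_{n+1}-z^2u_nA_{n+1}.
\]
So $(u_{n+1},v_{n+1})=(z^2u_n+v_n,v_n)$ up to an error $O(q^n)(\|u_n\|+\|v_n\|)$, uniformly for $|z|\le1$. Choose $\varepsilon>0$ with $(1+\varepsilon)q<1$. Then $\varepsilon\|u_n\|+\|v_n\|=O((1+\varepsilon)^n)$, so the errors are summable. Hence $v_n$ converges uniformly on the closed disc to some $v$, and $u_n\to v/(1-z^2)$ for $|z|<1$. This proves the first statement, with $S=vH^{1/2}$.

Take $k$ so large that $v_k$ is invertible on the closed disc. By induction $R_nA_nR_{n-1}^t$ is symmetric. So $W_k=(v_k(z)v_k(1/z)^t)^{-1}$ is invariant under $z\mapsto1/z$. Put $\langle P,Q\rangle=\frac2\pi\int_{-1}^1P^tW_kQ\sqrt{1-x^2}\,dx$. For $\tilde R_k=R_k$ and $\tilde R_{k+1}=2xR_k-R_{k-1}A_k$ we have
\[
(z^{-1}-z)\tilde R_n(x)=z^{-n-1}v_k(z)-z^{n+1}v_k(1/z),\qquad n=k,k+1,
\]
and therefore
\[
\langle P,\tilde R_n\rangle=\frac1{2\pi i}\oint_{|z|=1}z^n\breve P(z)^t\,(v_k(z)^t)^{-1}(1-z^2)\,\frac{dz}z .
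\]
This vanishes for $\deg P<n$, and $\langle R_k,R_k\rangle=I$ because $u_k(0)=v_k(0)$. Now run the recurrence downwards, starting from $R_{k-1}A_k=2xR_k-\tilde R_{k+1}$. It shows that each $R_n$ with $n\le k$ is orthogonal to all polynomials of lower degree. It also gives
\[
\langle R_{n-1},R_{n-1}\rangle A_n=\langle 2xR_{n-1},R_n\rangle=A_n\langle R_n,R_n\rangle .
\]
So $R_0,\dots,R_k$ are orthonormal. Finally, $W_k\to(S^{-1})^\ast HS^{-1}$ uniformly as $k\to\infty$.
\end{proof}

\section{Matrix-valued Askey-Wilson polynomials}\label{sec:main}

Fix $N\in\NN$. The matrices have size $N+1$. Given parameters $a,b,c,d,f$, put
\begin{gather*}
e=abcd\,q^{N-1}/f,\qquad \theta=fq^N,\qquad\tau=e\theta,\qquad\sigma=e/\theta,\\
\Pi_n(y)=(aby,acy,ady,bcy,bdy,cdy)_n .
\end{gather*}
The parameters are \emph{admissible} if
\begin{itemize}
\item[(A1)] $a,b,c,d$ lie in the open unit disc, are real or occur in conjugate pairs, and $a\ne0$;
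\item[(A2)] $0<f<1$, $e<1$, $abcd<f^2$, and $\Pi_1(q^j/f)>0$ for $0\le j<N$.
\end{itemize}
Condition (A2) does not restrict $a,b,c,d$. Indeed, for $N\ge1$ it holds whenever
\[
\max(|ab|,|ac|,|ad|,|bc|,|bd|,|cd|)<f<1,
\]
and for $N=0$ the parameters $e,f$ cancel from the polynomials and the weight. In this section the parameters are admissible, unless stated otherwise. In particular $q\sigma<1$ and $q\tau<1$.

For $n\in\NN$ and $0\le j\le N$ put $\Delta_{n,j}=(1-eq^{n+j})(1-fq^{n+N-j})$ and
\begin{align*}
\alpha_n&=\frac{(1-\tau q^n)(1-eq^n)(1-fq^n)(1-abq^{N+n})(1-acq^{N+n})(1-adq^{N+n})}{a(1-\tau q^{2n})(1-\tau q^{2n+1})},\\
\gamma_n&=\frac{a(1-q^n)(1-eq^{N+n})(1-fq^{N+n})(1-bcq^{N+n-1})(1-bdq^{N+n-1})(1-cdq^{N+n-1})}{(1-\tau q^{2n-1})(1-\tau q^{2n})},\\
\kappa_j^+&=\frac{f(1-q^{N-j})(1-eq^j)(1-\sigma q^j)(1-abq^j/f)(1-acq^j/f)(1-adq^j/f)}{a(1-\sigma q^{2j})(1-\sigma q^{2j+1})},\\
\kappa_j^-&=\frac{a(1-q^j)(1-fq^{N-j})(1-\sigma q^{N+j})(1-bcq^{j-1}/f)(1-bdq^{j-1}/f)(1-cdq^{j-1}/f)}{(1-\sigma q^{2j-1})(1-\sigma q^{2j})}.
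\end{align*}
For fixed indices, all such expressions are read as rational functions of the parameters. So $\gamma_0=\kappa_0^-=\kappa_N^+=0$, and the factors $1-\tau$ in $\alpha_0$ and $1-\sigma$ in $\kappa_0^+$ cancel. Let $K$ be the diagonal matrix with entries $K_j=(\sqrt f/a)^j(ab/f,ac/f,ad/f)_j$.

\begin{definition}
The matrix-valued polynomials $P_n$, with columns $p_{n,0},\dots,p_{n,N}$, are defined by $P_0=K^{-1}$ and
\begin{equation}\label{eq:rec}
\begin{split}
\Delta_{n,j}(2x-a-a^{-1})p_{n,j}={}&\alpha_n(p_{n+1,j}-p_{n,j})+\gamma_n(p_{n-1,j}-p_{n,j})\\
&+q^n\kappa_j^+(p_{n,j+1}-p_{n,j})+q^n\kappa_j^-(p_{n,j-1}-p_{n,j}).
\end{split}
\end{equation}
The monic matrix-valued Askey-Wilson polynomials are $Q_n(x)=Q_n(x;a,b,c,d;f)=P_n(x)\lc(P_n)^{-1}$.
\end{definition}

By \eqref{eq:rec} the leading coefficient is the invertible diagonal matrix with entries
\begin{equation}\label{eq:lc}
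\lc(P_n)_{j,j}=\frac1{K_j}\prod_{i=0}^{n-1}\frac{2\Delta_{i,j}}{\alpha_i}=\frac{(2a)^n(\tau q^n,eq^j,fq^{N-j})_n}{K_j\,(e,f,abq^N,acq^N,adq^N)_n}.
\end{equation}

We describe the weight in factorised form. Put $\zeta=\theta z/a$ and $\ell_j=q^{-j}+\sigma q^j$. The $\ell_j$ are distinct, since $\ell_j-\ell_i=(q^{-j}-q^{-i})(1-\sigma q^{i+j})$. Define
\begin{equation}\label{eq:Phi}
\Phi(z)=K^{-1}V(z)\Gamma(z)E_0(z)K,
\end{equation}
where $V$ is upper triangular, $\Gamma$ is diagonal, and
\begin{align*}
V(z)_{i,m}&=\frac{q^{-\binom m2}(1-\zeta q^{-2m})(\sigma\zeta q^{i-m+1})_{m-i}}{(\zeta q^{-N-m})_{N-i+1}\prod_{0\le h\le m,\,h\ne i}(\ell_h-\ell_i)},\qquad i\le m,\\
\Gamma(z)_{m,m}&=(\zeta q^{-m})^m(q^{-N},ab/f,ac/f,ad/f)_m(bz,cz,dz)_{N-m},\\
E_0(z)_{m,j}&=\pfq54{q^{-m},\,q^m/\zeta,\,az,\,q^{-j},\,\sigma q^j}{q^{-N},\,ab/f,\,ac/f,\,ad/f}.
\end{align*}
The series stops at the term with index $\min(m,j)$. Let $H$ be the positive diagonal matrix with entries
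\[
H_j=\frac{1-\sigma q^j}{1-\sigma q^{2j}}\,\frac{(q,e,\sigma q^{N+1})_j\,(q,f)_{N-j}}{(\sigma q)_j}\,\Pi_j(1/f).
\]
The scalar Askey-Wilson weight is $w(x)=(z^2,z^{-2})_\infty/(az,a/z,bz,b/z,cz,c/z,dz,d/z)_\infty$.

\begin{theorem}\label{thm:ortho}
The function $\Phi$ is a polynomial in $z$ of degree at most $2N$ with real matrix coefficients. It is symmetric in $a,b,c,d$, and
\[
\Phi(0)=I,\qquad\det\Phi(z)=\prod_{m=0}^N(az,bz,cz,dz)_m .
\]
The matrix $W(x)=\Phi(1/z)^tH\Phi(z)$ is a polynomial in $x$. It is positive definite on $[-1,1]$ and irreducible. We have
\begin{equation}\label{eq:ortho}
\frac1{2\pi}\int_{-1}^1Q_m(x)^\ast W(x)Q_n(x)\frac{w(x)}{\sqrt{1-x^2}}\,dx=\delta_{m,n}G_n,
\end{equation}
where $G_n$ is the diagonal matrix with entries
\[
(G_n)_{j,j}=\frac{H_j\,(e,f)_n(e,f)_{n+N+1}}{(e)_{n+j}(e)_{n+j+1}(f)_{n+N-j}(f)_{n+N-j+1}}\;\frac{(\tau q^{2n+1})_\infty}{4^n(\tau q^n)_n(q^{n+1})_\infty\Pi_\infty(q^{N+n})}.
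\]
Moreover, for $|z|<1$,
\begin{equation}\label{eq:asymp}
\lim_{n\to\infty}(2z)^n\breve Q_n(z)=\frac{(az,bz,cz,dz)_\infty}{(z^2)_\infty}\,\Phi(z)^{-1}.
\end{equation}
\end{theorem}

Since $W$ is a polynomial, the restrictions on the parameters can be removed from the orthogonality relations. Let $\mathcal L$ be the orthogonality functional of the scalar Askey-Wilson polynomials, normalised by $\mathcal L(1)=1$.

\begin{corollary}\label{cor:range}
As an identity of rational functions in $a,b,c,d,\sqrt f$ we have
\[
\mathcal L(Q_m^tWQ_n)=\delta_{m,n}\frac{(q)_\infty\Pi_\infty(1)}{(abcd)_\infty}\,G_n .
\]
So this holds for all complex parameters at which the expressions are defined.
\end{corollary}

Thus, when a parameter leaves the unit disc, the only change in \eqref{eq:ortho} is that the mass points of the scalar Askey-Wilson measure \cite[\S2]{AskeW} are added.

\begin{theorem}\label{thm:3term}
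The polynomials $Q_n$ have real coefficients and are symmetric in $a,b,c,d$. They satisfy \eqref{eq:monic} with $Y_n$ diagonal and $X_n$ tridiagonal, where
\begin{align*}
4(Y_n)_{j,j}&=\frac{\alpha_{n-1}\gamma_n}{\Delta_{n-1,j}\Delta_{n,j}},\qquad
2(X_n)_{j,j}=a+a^{-1}-\frac{\alpha_n+\gamma_n+q^n(\kappa_j^++\kappa_j^-)}{\Delta_{n,j}},\\
2(X_n)_{j+1,j}&=q^n\sqrt f\;\frac{(1-q^{N-j})(1-\sigma q^j)(1-fq^{N-j-1})}{(\sigma q^{2j},fq^{n+N-j-1})_2},\\
2(X_n)_{j,j+1}&=q^n\sqrt f\;\frac{(1-q^{j+1})(1-\sigma q^{N+j+1})(1-eq^j)\,\Pi_1(q^j/f)}{(\sigma q^{2j+1},eq^{n+j})_2}.
\end{align*}
\end{theorem}

The factor $\Phi$ also governs the $q$-difference equations. Let $Z$ be the diagonal matrix with entries $\theta\ell_j=eq^j+fq^{N-j}$.

\begin{theorem}\label{thm:qdiff}
For $i=1,2$ let $D_i=\mathcal M_i(z)(\eta_q-1)+\mathcal M_i(z^{-1})(\eta_{q^{-1}}-1)+\Lambda_0(i)$, where
\begin{gather*}
\mathcal M_i(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}\,\Phi(z)^{-1}Z^{i-1}\Phi(qz),\\
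\Lambda_n(1)=(q^{-n}+\tau q^n)I+Z,\qquad\Lambda_n(2)=(q^{-n}+\tau q^n)Z .
\end{gather*}
Then $D_iQ_n=Q_n\Lambda_n(i)$. On matrix-valued polynomials, $D_1$ and $D_2$ commute and are symmetric for the inner product in \eqref{eq:ortho}.
\end{theorem}

A superscript $+$ on a polynomial, weight or operator indicates the substitution
\[
(a,b,c,d,f)\mapsto(q^{1/2}a,q^{1/2}b,q^{1/2}c,q^{1/2}d,qf).
\]
It preserves admissibility and leaves $K$ unchanged. Put $\cW=wW/\sqrt{1-x^2}$, where $\sqrt{1-x^2}$ is read as $(z-z^{-1})/2i$ when $\Dq$ is applied. Put $\Delta=\diag(\Delta_{0,0},\dots,\Delta_{0,N})$.

\begin{theorem}\label{thm:shift}
For $n\ge1$,
\[
\Dq Q_n=[n]\,Q^+_{n-1},\qquad
\Dq(\cW^+Q^+_{n-1})=-\frac{4q^{(1-n)/2}(1-\tau q^n)}{(1-q)(1-e)(1-f)}\,\cW Q_n\Delta .
\]
\end{theorem}

The cases $n=1,2$ of the second formula give the Pearson equations: $\cW^{-1}\Dq\cW^+$ and $\cW^{-1}\Dq(x\cW^+)$ are polynomials of degree one and two. Iteration gives the Rodrigues formula: $Q_n$ equals $\cW^{-1}\Dq^n\cW^{+\cdots+}$, with $n$ shifts, times a constant diagonal matrix on the right.

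For the explicit expression we extend $E_0$ to a sequence of matrices
\begin{align*}
E_n(z)_{m,j}&=\sum_{k=0}^n\sum_{l=0}^mg^m_{k,l}\,(q^{-n},\tau q^n,eq^j,fq^{N-j})_k\,(q^{-n}/\theta,eq^n,q^{-j},\sigma q^j)_l,\\
g^m_{k,l}&=q^{k+l}\,\frac{\theta q^k-q^l}{\theta-1}\,\frac{(az)_{k+l}}{(e)_{k+l}}\,
\frac{(aq^m/z,\theta q^{-m})_k}{(q,q\theta,f,abq^N,acq^N,adq^N)_k}\,
\frac{(q^{-m},q^m/\zeta)_l}{(q,q/\theta,q^{-N},ab/f,ac/f,ad/f)_l}.
\end{align*}
For $n=0$ this is the ${}_5\varphi_4$-series above.

\begin{theorem}\label{thm:explicit}
We have $P_n(\mu(z))=K^{-1}E_0(z)^{-1}E_n(z)$.
\end{theorem}

\subsection{Examples}

\subsubsection{Sizes one and two}
For $N=0$ we have $W=1$, and $E_n$ is the ${}_4\varphi_3$-series for the Askey-Wilson polynomials. For $N=1$ we have $ef=abcd$. With $s_1=a+b+c+d$ and $s_3=abc+abd+acd+bcd$,
\[
\Phi(z)=I+\frac z{f-e}\begin{pmatrix}es_1-s_3&f^{3/2}\Pi_1(1/f)\\ f^{3/2}&s_3-fs_1\end{pmatrix}+z^2\begin{pmatrix}e&0\\0&f\end{pmatrix},
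\]
and $H=(1-q)\,\diag\bigl(1-f,(1-e)\Pi_1(1/f)\bigr)$.

\subsubsection{Continuous $q$-ultraspherical polynomials}
Let $M\in\NN$ and $0<\beta<1$. Define polynomials $P_n^{(\beta)}$ of size $M+1$, with columns $p_{n,i}$, by $P^{(\beta)}_0=I$ and
\begin{equation}\label{eq:recbeta}
2x(1-\beta q^{n+i})(1-\beta q^{n+M-i})p_{n,i}=\beta^{-1/2}(\cT_+p)_{n,i}+\beta^{1/2}(\cT_-p)_{n,i},
\end{equation}
where
\begin{align*}
(\cT_+p)_{n,i}&=(1-\beta q^n)(1-\beta^2q^{M+n})p_{n+1,i}+\beta q^n(1-\beta q^i)(1-q^{M-i})p_{n,i+1},\\
(\cT_-p)_{n,i}&=(1-q^n)(1-\beta q^{M+n})p_{n-1,i}+q^n(1-q^i)(1-\beta q^{M-i})p_{n,i-1}.
\end{align*}
If we take $\beta=q$, $M=2\ell$ and then replace $q$ by $q^2$, this is the recurrence of \cite[Cor.~4.12]{AldeKR}. So that case gives exactly the polynomials of \cite{AldeKR}.

Let $Q^{(\beta)}_n$ be the corresponding monic polynomials, and let $J$ be the permutation matrix of $i\mapsto M-i$. With $C_n(x;\beta|q)$ the continuous $q$-ultraspherical polynomials, taken to be zero for $n<0$, put
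\begin{gather*}
L_{m,k}(x)=\frac{\beta^{m/2}(q)_m}{(\beta^2)_{m+k}}\,C_{m-k}(x;\beta q^k|q),\qquad
r_k=(-\beta)^{-k}q^{-\binom k2}\frac{(\beta^2q^M)_k(q)_{M-k}}{(q)_M},\\
T_k(x)=\frac{1-\beta^2q^{2k-1}}{1-\beta^2q^{k-1}}\,\frac{(\beta,\beta,\beta^2,\beta^2q^M)_k(q)_{M-k}}{\beta^k(q)_k(q)_M}\,
\frac{(z^2,z^{-2})_\infty}{(\beta q^kz^2,\beta q^kz^{-2})_\infty}.
\end{gather*}
Let $L=(L_{m,k})_{m,k=0}^M$ and $T=\diag(T_0,\dots,T_M)$.

\begin{theorem}\label{thm:ultra}
{\rm(i)} For $0\le i,k\le M$,
\[
(L^tP_n^{(\beta)})_{k,i}=r_k^{-1}\,\pfq43{q^{-k},\,\beta^2q^{k-1},\,q^{-i},\,q^{-n-M}/\beta}{\beta,\,q^{-M},\,q^{-n-i}}\,L_{n+i,k}.
\]

{\rm(ii)} The $P_n^{(\beta)}$ are orthogonal for the weight $LTL^t/(2\pi\sqrt{1-x^2})$ on $[-1,1]$. The squared norm of $P_n^{(\beta)}$ is diagonal, with $i$-th entry
\[
\frac{(\beta,\beta)_\infty}{(q,\beta^2)_\infty}\,\frac{\beta^n(q)_n(\beta)_{M+n+1}}{(\beta,\beta^2q^M)_n(1-\beta q^{n+i})(1-\beta q^{n+M-i})}\,\frac{(q)_i(q)_{M-i}}{(q)_M(\beta)_i(\beta)_{M-i}}.
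\]

{\rm(iii)} The $Q_n^{(\beta)}$ commute with $J$. Write $M=2N+\epsilon+\epsilon'$ with $N\in\NN$ and $\epsilon,\epsilon'\in\{0,1\}$. In a basis independent of $n$ and $\beta$, the restriction of $Q_n^{(\beta)}$ to the $(-1)^\epsilon$-eigenspace of $J$ is
\[
Q_n\bigl(x;\,q^\epsilon\sqrt\beta,\,-q^{\epsilon'}\sqrt\beta,\,\sqrt{q\beta},\,-\sqrt{q\beta};\,\beta\bigr).
\]
In particular, these blocks are irreducible and $\Dq Q_n^{(\beta)}=[n]\,Q_{n-1}^{(q\beta)}$.
\end{theorem}

So the iterated Askey-Wilson derivatives of the polynomials of \cite{AldeKR} are again orthogonal, and they belong to a continuous family. This confirms the prediction in \cite[\S1]{AldeKR}. Parts (i) and (ii) extend \cite[Thms.~4.15, 4.17]{AldeKR} to all $\beta\in(0,1)$.

\section{A \texorpdfstring{$q$}{q}-difference operator in two variables}\label{sec:two}

Let $t,s,t_1,\dots,t_4$ and $a$ be non-zero numbers with $qa^2=tst_1t_2t_3t_4$. Put
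\[
B(u)=\prod_{i=1}^4(1-t_iu),\qquad A(u)=\frac{(1-tu)(1-su)B(u)}{u(1-u^2)(1-qu^2)}.
\]
Let $\mathcal H_u=A(u)(\eta_q-1)+A(1/u)(\eta_{q^{-1}}-1)$, acting in the variable $u$. This is an operator of the type studied in \cite{BaseTVZ}. On functions of $(u,v)$ define
\[
\cX=a+a^{-1}+\frac1{a(\lambda(u)-\lambda(v))}(\mathcal H_u-\mathcal H_v).
\]
All identities in this section are rational in the parameters, so it suffices to prove them for generic values.

\subsection{The action on polynomials}

Let $\cV_r$ be the space of symmetric polynomials in $\lambda(u),\lambda(v)$ of degree at most $r$ in each variable. It has dimension $\binom{r+2}2$. Put $\cV=\bigcup_r\cV_r$, $\xi_r=\lambda(aq^r)$ and
\[
\phi_{k,l}(u,v)=(tu,t/u,tv,t/v)_k\,(su,s/u,sv,s/v)_l\in\cV_{k+l}.
\]

\begin{lemma}\label{lem:bidiag}
The $\phi_{k,l}$ form a basis of $\cV$. With $y=tq^k$ and $y'=sq^l$ we have
\begin{gather*}
\cX\phi_{k,l}=\xi_{k+l}\phi_{k,l}+\nu(y,y')\phi_{k-1,l}+\nu(y',y)\phi_{k,l-1},\\
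\nu(y,y')=\frac{(y-t)(y-s)B(y/q)}{ay}\,\frac{1-yy'/q}{y-y'}.
\end{gather*}
\end{lemma}

\begin{proof}
The operator $\mathcal H_u$ preserves polynomials in $\lambda(u)$. Indeed, the poles at $u^2=q^{\pm1}$ are cancelled by the differences, and those at $u^2=1$ by the symmetry $u\mapsto1/u$. As $u\to0$ we have $A(u)\sim1/u$ and $A(1/u)\sim a^2/u$. Hence
\[
\mathcal H_u\lambda(u)^r=\bigl(q^{-r}-1+a^2(q^r-1)\bigr)\lambda(u)^{r+1}+\text{lower order terms}.
\]
For $F\in\cV_r$ the polynomial $(\mathcal H_u-\mathcal H_v)F$ is antisymmetric, so $\cX F\in\cV_r$. The coefficient of $\lambda(u)^r$ in $(\cX-\xi_r)F$ vanishes, so by symmetry $(\cX-\xi_r)\cV_r\subset\cV_{r-1}$.

Consider the points $(tq^n,sq^j)$ with $n,j\in\NN$. There $\phi_{k,l}$ vanishes unless $n\ge k$ and $j\ge l$, and it is non-zero for $(n,j)=(k,l)$. So the $\phi_{k,l}$ with $k+l\le r$ form a basis of $\cV_r$, and an element of $\cV_r$ is determined by its values at the points with $n+j\le r$.

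Since $A(1/t)=A(1/s)=0$, the operator $\cX$ only connects neighbouring points of this set. So among the points with $n+j<k+l$, the polynomial $(\cX-\xi_{k+l})\phi_{k,l}\in\cV_{k+l-1}$ can be non-zero only for $(n,j)=(k-1,l)$ or $(k,l-1)$. It is therefore a combination of $\phi_{k-1,l}$ and $\phi_{k,l-1}$. Evaluate at $(u,y')$ with $u=y/q$. The coefficient of $\phi_{k-1,l}$ is then $uA(u)/\bigl(a(1-uy')(1-u/y')\bigr)$ times
\[
\frac{\phi_{k,l}(y,y')}{\phi_{k-1,l}(u,y')}=\frac{(1-u^2)(1-qu^2)(1-uy')^2(1-u/y')(1-t/y)(1-s/y)}{(1-tu)(1-su)(1-y'/y)}.
\]
The product is $\nu(y,y')$. The other coefficient follows by interchanging $t$ and $s$.
\end{proof}

\subsection{Quadratic and cubic relations}

Let $\cX^+$ be the operator $\cX$ with $(t,a)$ replaced by $(qt,q^{1/2}a)$, and let $\phi=\phi_{1,0}$. For operators $\mathcal A,\mathcal B$ and a function $\psi$, acting by multiplication, put
\[
\cQ_p(\mathcal A,\psi,\mathcal B)=\mathcal A^2\psi-(p+p^{-1})\mathcal A\psi\mathcal B+\psi\mathcal B^2+(p-p^{-1})^2\psi .
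\]
If $\mathcal BF=\lambda(z)F$, then
\begin{equation}\label{eq:factor}
\cQ_p(\mathcal A,\psi,\mathcal B)F=(\mathcal A-\lambda(pz))(\mathcal A-\lambda(z/p))\,\psi F .
\end{equation}
Part (iii) of the next lemma is a $q$-Dolan-Grady relation, cf. Terwilliger \cite{Terw}.

\begin{lemma}\label{lem:rel}
The following identities of $q$-difference operators hold.
\begin{itemize}
\item[(i)] $\cQ_{\sqrt q}(\cX,\phi,\cX^+)=0$.
\item[(ii)] $\cQ_{\sqrt q}(\cX^+,1,\cX)=0$.
\item[(iii)] $[\cX,\cQ_q(\cX,\psi,\cX)]=0$ for all $\psi\in\cV_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $\cV$ take arbitrary values on finitely many $q$-shifts of a generic point. So a $q$-difference operator with rational coefficients that annihilates $\cV$ is zero.

(i) Put $\mathcal Y=\phi\cX^+\phi^{-1}$. Since $\phi\,\phi^+_{k-1,l}=\phi_{k,l}$, Lemma \ref{lem:bidiag} gives for $k\ge1$
\[
\mathcal Y\phi_{k,l}=\xi_{k+l-1/2}\phi_{k,l}+\chi(y)\nu(y,y')\phi_{k-1,l}+\chi(y')\nu(y',y)\phi_{k,l-1},\qquad\chi(y)=\frac{y-qt}{q^{1/2}(y-t)}.
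\]
We must show that $\cX^2-[2]\cX\mathcal Y+\mathcal Y^2+(q^{1/2}-q^{-1/2})^2$ annihilates $\phi_{k,l}$. The coefficient of $\phi_{k,l}$ vanishes by the factorisation \eqref{eq:factor}. The coefficients of $\phi_{k-1,l}$ and $\phi_{k,l-1}$ vanish because $\xi_{r+1/2}+\xi_{r-1/2}=[2]\xi_r$. A term that lowers first at $y_1$ and then at $y_2$ carries the factor
\[
1-[2]\chi(y_1)+\chi(y_1)\chi(y_2)=\frac{t(1-q)(y_1-qy_2)}{q(y_1-t)(y_2-t)}.
\]
For $\phi_{k-2,l}$ and $\phi_{k,l-2}$ we have $y_2=y_1/q$, so this factor is zero. The two contributions to $\phi_{k-1,l-1}$ cancel, because $(y-qy')\nu(y,y')\nu(y',y/q)$ is antisymmetric in $y,y'$.

(ii) View the operators as matrices on a generic lattice $u_0q^\ZZ\times v_0q^\ZZ$. Choose $\rho$ with $\rho(qu)/\rho(u)=A(u)/A(1/(qu))$, and put $\omega=\rho(u)\rho(v)(\lambda(u)-\lambda(v))$. Then the matrix $\omega\cX$ is symmetric. Replacing $t$ by $qt$ multiplies $\rho(u)$ by $(1-tu)(1-t/u)$, so $\omega\phi\cX^+$ is symmetric as well. The transpose of (i) therefore reads $\omega\phi\,\cQ_{\sqrt q}(\cX^+,1,\cX)\,\omega^{-1}=0$.

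(iii) The space $\cV_1$ is spanned by $1,\phi_{1,0},\phi_{0,1}$. The case $\psi=1$ is trivial and $\cX$ is symmetric in $t,s$, so we may take $\psi=\phi$. For generic $a$ the $\xi_r$ are distinct, so $\cV$ is spanned by eigenfunctions of $\cX$. Let $\cX F=\xi_rF$. By (ii) and \eqref{eq:factor}, $F$ is a sum of eigenfunctions of $\cX^+$ with eigenvalues $\xi_{r\pm1/2}$. Applying (i) to each of them gives
\[
(\cX-\xi_{r-1})(\cX-\xi_r)(\cX-\xi_{r+1})\phi F=0 .
\]
By \eqref{eq:factor} the left hand side is $[\cX,\cQ_q(\cX,\phi,\cX)]F$.
\end{proof}

\subsection{The recurrence relation}\label{ssec:lattice}

From now on take
\[
t=\sqrt\tau,\qquad s=e/t,\qquad(t_1,t_2,t_3,t_4)=(abq^N,acq^N,adq^N,f)/t .
\]
The product of these six numbers is $qa^2$. We have $t/s=\theta$, $s^2=\sigma$ and $st_4=q^{-N}$, and the two meanings of the superscript $+$ agree. Since $A(1/t)=A(1/s)=A(sq^N)=0$, the operator $\cX$ acts on functions on
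\[
\Omega=\{(tq^n,sq^j):n\in\NN,\ 0\le j\le N\}.
\]
At $(u,v)=(tq^n,sq^j)$ we find by substitution
\[
u(\lambda(u)-\lambda(v))=\Delta_{n,j},\quad uA(u)=a\alpha_n,\quad uA(1/u)=a\gamma_n,\quad-tA(v^{\pm1})=a\kappa^\pm_j .
\]
So \eqref{eq:rec} is the equation $\cX F=2xF$. Write a function $F$ on $\Omega$ as a sequence of row vectors $F_n$ indexed by $j$. A solution is determined by $F_0$, so
\begin{equation}\label{eq:sol}
\cX F=2xF\quad\Longleftrightarrow\quad F_n=F_0KP_n(x)\ \text{ for all }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Row $m$ of $(E_n)_{n\in\NN}$ is the restriction to $\Omega$ of $F=\sum_{k\ge0}\sum_{l=0}^mg_{k,l}\phi_{k,l}$, where $g_{k,l}=g^m_{k,l}$. The sum is finite at each point. Put $g_{k,m+1}=0$, $y=tq^k$, $y'=sq^l$ and
\[
G(y)=y^{-1}\Bigl(1-\frac{aq^my}{tz}\Bigr)\Bigl(1-\frac{q^{-m}y}s\Bigr).
\]
The definition of $g_{k,l}$ gives
\[
\nu(qy,y')\,g_{k+1,l}=\frac{st}a(1-azq^{k+l})\frac{G(y)}{y-y'}\,g_{k,l}.
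\]
The same formula with $y,y'$ interchanged holds for $\nu(qy',y)g_{k,l+1}$. Since
\[
\frac{G(y)-G(y')}{y-y'}=\frac a{stz}-\frac1{yy'},
\]
the sum of the two expressions is
\[
(1-azq^{k+l})(z^{-1}-a^{-1}q^{-k-l})g_{k,l}=(\lambda(z)-\xi_{k+l})g_{k,l}.
\]
By Lemma \ref{lem:bidiag} this means $\cX F=\lambda(z)F$. Now \eqref{eq:sol} gives $E_n=E_0KP_n$.

The series for $E_0$ factorises it as a lower triangular matrix, indexed by $(m,l)$, times the upper triangular matrix with $(l,j)$-entry $(q^{-j},\sigma q^j)_l$. Hence
\begin{equation}\label{eq:detE}
\det E_0(z)=C\prod_{m=0}^N(az,q^m/\zeta)_m,
\end{equation}
where the constant $C$ is non-zero for all admissible parameters. So $E_0$ is invertible as a rational function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3term}]
The formulas follow from \eqref{eq:rec} and \eqref{eq:lc}. The entries of $Y_n$ and the off-diagonal entries of $X_n$ are visibly symmetric in $a,b,c,d$. At $(u,v)=(tq^n,sq^j)$ we have
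\[
2(X_n)_{j,j}=\frac{h(u)-h(v)}{\lambda(u)-\lambda(v)},\qquad h(u)=(a+a^{-1})\lambda(u)-a^{-1}\bigl(A(u)+A(1/u)\bigr).
\]
The rational function $h$ is invariant under $u\mapsto1/u$ and bounded at $0$ and $\infty$. Its only poles are simple ones at $u^2=q^{\pm1}$. So up to an additive constant it is determined by its residues at $u=\pm q^{-1/2}$.

The numbers $t,s,t_4$ are symmetric in $a,b,c,d$. At these two points $r=tq^{-N}/u$ satisfies $r^2=abcd$, and the remaining factor of the residue is
\[
\frac1a\prod_{i=1}^3(1-t_iu)=\frac1a\Bigl(1-\frac{ab}r\Bigr)\Bigl(1-\frac{ac}r\Bigr)\Bigl(1-\frac{ad}r\Bigr)=\frac1a+\frac1b+\frac1c+\frac1d-\frac{a+b+c+d}r .
\]
This is symmetric too. So all entries of $X_n,Y_n$ are symmetric rational functions of $a,b,c,d$ with real coefficients, and they are real by (A1).
\end{proof}

\section{The weight and the orthogonality relations}\label{sec:weight}

We first invert $V$. The inverse pair is of the type considered by Krattenthaler \cite{Krat}.

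\begin{lemma}\label{lem:inv}
The inverse of $V$ is the upper triangular matrix $U$ with entries
\[
U(z)_{m,j}=(q^{-j},\sigma q^j)_m(\sigma\zeta)_{j-m}(\zeta q^{-N-m})_{N-j},\qquad m\le j.
\]
Moreover, $\det\Phi(z)$ is a non-zero constant times $\prod_{m=0}^N(az,bz,cz,dz)_m$.
\end{lemma}

\begin{proof}
From $(q^{-j},\sigma q^j)_m=\prod_{h<m}q^h(\ell_h-\ell_j)$ we get $U_{m,m}V_{m,m}=1$. For $k<m$ the entry $(UV)_{k,m}$ is a multiple of
\[
\sum_{i=0}^m\frac{(q^{-i},\sigma q^i)_k\prod_{h=k+1}^{m-1}(1-\zeta q^{-h-i})(1-\sigma\zeta q^{i-h})}{\prod_{0\le h\le m,\,h\ne i}(\ell_h-\ell_i)}.
\]
The numerator is a polynomial in $\ell_i$ of degree at most $m-1$. Up to sign the sum is its divided difference of order $m$, so it vanishes.

Up to non-zero constants, $\zeta^m(q^m/\zeta)_m$ equals $\prod_{0\le i<m}(1-\zeta q^{-m-i})$ and $U_{m,m}$ equals $\prod_{m<i\le N}(1-\zeta q^{-m-i})$. The products over $m$ of these two expressions coincide. The statement on the determinant now follows from \eqref{eq:Phi} and \eqref{eq:detE}.
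\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ortho}]
We check the hypotheses of Lemma \ref{lem:jost} for the stated matrices $G_n$ and $H$. They are positive by admissibility, and $4^nG_n=H+O(q^n)$. Taking quotients gives $G_{n-1}^{-1}G_n=Y_n$ and
\[
\frac{(G_n)_{j+1,j+1}}{(G_n)_{j,j}}=\frac{H_{j+1}}{H_j}\,\frac{(fq^{n+N-j-1})_2}{(eq^{n+j})_2}=\frac{(X_n)_{j,j+1}}{(X_n)_{j+1,j}}.
\]
So $G_nX_n$ is symmetric. Finally $X_n=O(q^n)$, because $\alpha_n=a^{-1}+O(q^n)$ and $\gamma_n=a+O(q^n)$. Hence $S$ exists.

Let $C$ be the diagonal matrix with entries $C_j=1/\bigl((e)_j(f)_{N-j}(abq^N,acq^N,adq^N)_\infty\bigr)$. By \eqref{eq:lc}, $(2a)^{-n}\lc(P_n)\to K^{-1}C$. So Theorem \ref{thm:explicit} gives
\begin{equation}\label{eq:lim1}
\lim_{n\to\infty}(z/a)^nE_n(z)=E_0(z)K\,\frac{S(z)}{1-z^2}\,K^{-1}C,\qquad0<|z|<1.
\end{equation}
We compute row $m$ of the left hand side at $z=aq^{k+m}$, $k\in\NN$. At this point $g^m_{k',l}=0$ for $k'>k$, and the term with index $(k',l)$ is $O(q^{-n(k'+l)})$. So only the term $(k,m)$ contributes, and the limit of the $(m,j)$-entry is
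\[
(-1)^{k+m}q^{\binom k2+\binom m2}\theta^{-m}\,g^m_{k,m}\,(eq^j,fq^{N-j})_k(q^{-j},\sigma q^j)_m .
\]
We simplify by means of
\[
\frac{(q^{-k})_k}{(q)_k}=(-1)^kq^{-\binom{k+1}2},\qquad
\frac{\theta q^k-q^m}{\theta-1}\,\frac{(\theta q^{-m})_k(q^{-k}/\theta)_m}{(q\theta)_k(q/\theta)_m}=q^{-km}.
\]
The limit becomes
\[
(\theta q^k)^{-m}\frac{(az)_{k+m}(eq^j,fq^{N-j})_k(q^{-j},\sigma q^j)_m}{(e)_{k+m}(f,abq^N,acq^N,adq^N)_k(q^{-N},ab/f,ac/f,ad/f)_m}.
\]
It vanishes for $j<m$. For $j\ge m$ we use $\zeta=\theta q^{k+m}$ and
\begin{gather*}
(az)_{k+m}=\frac{(az)_\infty}{(z^2)_\infty},\qquad\frac1{(abq^N)_k}=\frac{(bz)_\infty}{(bz)_{N-m}(abq^N)_\infty},\\
\frac{(eq^j)_k}{(e)_{k+m}}=\frac{(\sigma\zeta)_{j-m}}{(e)_j},\qquad\frac{(fq^{N-j})_k}{(f)_k}=\frac{(\zeta q^{-N-m})_{N-j}}{(f)_{N-j}}.
\end{gather*}
This shows that the limit is the $(m,j)$-entry of
\begin{equation}\label{eq:lim2}
\frac{(az,bz,cz,dz)_\infty}{(z^2)_\infty}\,\Gamma(z)^{-1}U(z)\,C .
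\end{equation}
After multiplication by $z^N$, both \eqref{eq:lim2} and the right hand side of \eqref{eq:lim1} are holomorphic in the unit disc. Each entry agrees on a sequence tending to $0$. As in Ismail's argument \cite{Isma}, the two functions are therefore equal. By \eqref{eq:Phi} and Lemma \ref{lem:inv} this says
\[
S(z)=\frac{(az,bz,cz,dz)_\infty}{(qz^2)_\infty}\,\Phi(z)^{-1},
\]
which is \eqref{eq:asymp}.

It follows that $\Phi(0)=I$, which fixes the constant in $\det\Phi$. It also follows from Theorem \ref{thm:3term} that $\Phi$ is real and symmetric in $a,b,c,d$. Furthermore,
\[
\det S(z)=\prod_{m=0}^N\frac{(aq^mz,bq^mz,cq^mz,dq^mz)_\infty}{(qz^2)_\infty}
\]
has no zeros for $|z|\le1$. Since $|1-z^2|^2=4(1-x^2)$ on the unit circle, Lemma \ref{lem:jost} gives \eqref{eq:ortho}. It also shows that $W$ is invariant under $z\mapsto1/z$. On the unit circle $W=\Phi^\ast H\Phi$ is positive definite.

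Next we show that $\Phi$ is a polynomial. The matrix $\Gamma E_0$ is a polynomial in $z$, and hence so is $(\zeta q^{-2N})_{2N+1}\Phi(z)$. If $|a|<fq^N$, then all zeros of $(\zeta q^{-2N})_{2N+1}$ lie in $|z|<1$. There $\Phi$ is holomorphic, because $S$ is invertible. So $\Phi$ is a polynomial for a non-empty open set of real parameters. The remainder on division by $(\zeta q^{-2N})_{2N+1}$ is rational in $a,b,c,d,\sqrt f$, so it vanishes identically.

As $z\to\infty$ we have $V_{i,m}=O(z^{m-N})$, $\Gamma_{m,m}=O(z^{3N-2m})$ and $(E_0)_{m,j}=O(z^m)$. So $\deg\Phi\le2N$. Being a Laurent polynomial invariant under $z\mapsto 1/z$, the matrix $W$ is a polynomial in $x$.

Finally, suppose that $W$ is reducible. By uniqueness of the monic orthogonal polynomials, a non-trivial idempotent commutes with all $Q_n$, and hence with $X_0$ and $Y_1$. The positive numbers $\Delta_{n,j}=1+\tau q^{2n}-q^n\theta\ell_j$ decrease strictly with $\ell_j$. So $Y_1$ has distinct diagonal entries, and the idempotent is diagonal. All $(X_0)_{j+1,j}$ are non-zero, so it is scalar. This is a contradiction.
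\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For admissible parameters this is \eqref{eq:ortho}, since the Askey-Wilson integral \cite[Thm.~2.1]{AskeW} is
\[
\frac1{2\pi}\int_{-1}^1\frac{w(x)\,dx}{\sqrt{1-x^2}}=\frac{(abcd)_\infty}{(q)_\infty\Pi_\infty(1)}.
\]
The moments of $\mathcal L$ are rational in the parameters, because the scalar recurrence coefficients are. The coefficients of $Q_n$ and $W$ and the right hand side are rational as well. The admissible parameters contain a non-empty real open set, so the identity holds in general.
\end{proof}

\section{\texorpdfstring{$q$}{q}-Difference operators and shift operators}\label{sec:qdiff}

The eigenvalue equations and the formula for $\Dq Q_n$ are rational in $a,b,c,d,\sqrt f$. So we may prove them for generic admissible parameters, and restrict the identities of Lemma \ref{lem:rel} to $\Omega$. Operators act on a sequence of matrices row by row.

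\begin{proof}[Proof of Theorem \ref{thm:qdiff}]
Let $\psi_1=t(\lambda(u)+\lambda(v))$ and $\psi_2=t^2\lambda(u)\lambda(v)$. These lie in $\cV_1$, and on $\Omega$ we have $(\psi_iF)_n=F_n\Lambda_n(i)$. Take $F_n=\breve P_n(z)$. By Lemma \ref{lem:rel}(iii) and \eqref{eq:factor},
\[
(\cX-\lambda(qz))(\cX-\lambda(z))(\cX-\lambda(z/q))\,\psi_iF=0 .
\]
For generic $z$ it follows that $\psi_iF$ is in a unique way a sum of three eigenfunctions of $\cX$. These depend rationally on $z$, and $z\mapsto1/z$ interchanges two of them. Use \eqref{eq:sol} and multiply from the right by the diagonal matrix $\lc(P_n)^{-1}$. We get rational functions $\mathcal M,\mathcal N$, independent of $n$, with
\[
\breve Q_n(z)\Lambda_n(i)=\mathcal M(z)\breve Q_n(qz)+\mathcal N(z)\breve Q_n(z)+\mathcal M(1/z)\breve Q_n(z/q).
\]
The case $n=0$ gives $\mathcal N(z)=\Lambda_0(i)-\mathcal M(z)-\mathcal M(1/z)$.

Now take $|z|<q$, multiply by $(2qz)^n$ and let $n\to\infty$. The last two terms tend to zero, and $q^n\Lambda_n(i)\to Z^{i-1}$. By \eqref{eq:asymp},
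\[
\frac{(az,bz,cz,dz)_\infty}{(z^2)_\infty}\Phi(z)^{-1}Z^{i-1}=\mathcal M(z)\frac{(aqz,bqz,cqz,dqz)_\infty}{(q^2z^2)_\infty}\Phi(qz)^{-1}.
\]
So $\mathcal M=\mathcal M_i$. The last statement of the theorem follows because every polynomial is a sum of terms $Q_nC_n$ with constant $C_n$, and all $\Lambda_n(i)$ and $G_n$ are real and diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
The lattice for $\cX^+$ is the part $n\ge1$ of $\Omega$. There $F_n=\breve P^+_{n-1}(z)$ satisfies $\cX^+F=\lambda(z)F$. On $\Omega$ we have $\phi=(1-q^{-n})(1-\tau q^n)\Delta_{0,j}$, so $\phi F$ is defined on all of $\Omega$ and vanishes for $n=0$. By Lemma \ref{lem:rel}(i), \eqref{eq:factor} and \eqref{eq:sol}, for $z\ne\pm1$,
\[
(\phi F)_n=C_1(z)\breve P_n(q^{1/2}z)+C_2(z)\breve P_n(q^{-1/2}z).
\]
The case $n=0$ gives $C_2=-C_1$. So there is a matrix $C(z)$ with
\[
(1-q^{-n})(1-\tau q^n)P^+_{n-1}\Delta=C(z)\,\Dq P_n\qquad\text{for all }n\ge1.
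\]
Since $P_0^+=K^{-1}$ and $\Dq P_1=2K^{-1}\Delta/\alpha_0$, the case $n=1$ shows that $C(z)$ is a non-zero scalar constant. Hence $\Dq Q_n$ is $Q^+_{n-1}$ times a constant matrix on the right. Comparing leading coefficients gives the first formula.

For the second formula let $R=\cW^+Q_{n-1}^+$. As a function of $z$ it changes sign under $z\mapsto1/z$, and it is holomorphic for $q^{1/2}\le|z|\le q^{-1/2}$. Write the integrals over the unit circle and shift the contour. This gives
\[
\frac1{2\pi}\int_{-1}^1Q_m^t\,\Dq R\,dx=-\frac1{2\pi}\int_{-1}^1(\Dq Q_m)^tR\,dx=-\delta_{m,n}[n]\,G^+_{n-1}.
\]
So $\Dq R$ and $-[n]\cW Q_nG_n^{-1}G^+_{n-1}$ have the same moments. Both become continuous on $[-1,1]$ after multiplication by $\sqrt{1-x^2}$, so they are equal. Finally, Theorem \ref{thm:ortho} gives
\[
G_n^{-1}G^+_{n-1}=\frac{4(1-\tau q^n)}{(1-q^n)(1-e)(1-f)}\,\Delta .\qedhere
\]
\end{proof}

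\section{The continuous \texorpdfstring{$q$}{q}-ultraspherical case}\label{sec:ultra}

We use the recurrence and orthogonality relations of the continuous $q$-ultraspherical polynomials \cite[\S14.10.1]{KoekLS} and the orthogonality of the $q$-Racah polynomials \cite[\S14.2]{KoekLS}. Throughout this section $m=n+i$.

\begin{proof}[Proof of Theorem \ref{thm:ultra}\,{\rm(i)}]
Write the ${}_4\varphi_3$-series as $\rho_k(n,i)=\sum_{l=0}^ka_l\psi_l(n,i)$, where
\[
a_l=\frac{(q^{-k},\beta^2q^{k-1})_l\,q^l}{(q,\beta,q^{-M})_l},\qquad\psi_l(n,i)=\frac{(q^{-i},q^{-n-M}/\beta)_l}{(q^{-m})_l}\quad(0\le l\le i),
\]
and $\psi_l(n,i)=0$ for other $l$. Put
\[
b_l=(1-q^{m+1-l})(1-\beta^2q^{m+l}),\qquad c_l=q^{m+1-l}(1-q^l)(1-\beta q^{l-1})(1-q^{l-1-M}).
\]
We claim that
\begin{align}
\cT_-\psi_l&=(1-\beta q^{n+M-i})(1-q^m)\psi_l\qquad(l<m),\label{eq:down}\\
\frac{1-q^{m+1}}{1-\beta q^{n+M-i}}\,\cT_+\psi_l&=b_l\psi_l+c_l\psi_{l-1}.\label{eq:up}
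\end{align}
Equation \eqref{eq:down} is trivial for $l>i$. For $l\le i$ it reduces to
\[
(1-q^n)(q^l-\beta q^{M+n})+q^n(1-\beta q^{M-i})(q^l-q^i)=(1-\beta q^{n+M-i})(q^l-q^m).
\]
Equation \eqref{eq:up} is trivial for $l>i+1$ and follows by expansion for $l=0$. For the other $l$, divide by $\psi_{l-1}(n,i)$ and put $y=q^{l-1}$. The left hand side becomes a polynomial in $y$ of degree at most one. So does the right hand side, which equals
\[
\frac{q^m}y\Bigl((1-qy)(1-\beta y)(1-q^{-M}y)-(1-\beta^2q^{m+1}y)(1-q^{-i}y)(1-q^{-n-M}y/\beta)\Bigr).
\]
At $y=q^i$ and at $y=\beta q^{n+M}$ each side reduces to a single product, and these products agree. This proves the claim.

Since $a_{l+1}c_{l+1}=(b_k-b_l)a_l$, summation over $l$ gives
\[
\cT_+\rho_k=\frac{(1-\beta q^{n+M-i})b_k}{1-q^{m+1}}\rho_k,\qquad\cT_-\rho_k=(1-\beta q^{n+M-i})(1-q^m)\rho_k ,
\]
the latter for $k<m$. The scalar recurrence relation reads
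\[
2x(1-\beta q^m)L_{m,k}=\frac{\beta^{-1/2}b_k}{1-q^{m+1}}L_{m+1,k}+\beta^{1/2}(1-q^m)L_{m-1,k},
\]
and its last term vanishes for $k\ge m$. So $\rho_k(n,i)L_{n+i,k}$ solves \eqref{eq:recbeta}. For $n=0$ and $k\le i$ the $q$-Saalsch\"utz sum \cite[(II.12)]{GaspR} gives $\rho_k(0,i)=r_k$. A solution is determined by its values at $n=0$, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ultra}\,{\rm(ii)}]
The scalar orthogonality relations give
\[
\frac1{2\pi r_k^2}\int_{-1}^1\frac{L_{m,k}L_{m',k}T_k}{\sqrt{1-x^2}}\,dx=\delta_{m,m'}\,h_m\,\frac{1-\beta^2q^{2k-1}}{1-\beta^2q^{k-1}}\,\frac{(\beta^2,q^{-M},q^{-m})_k}{(q,\beta^2q^M,\beta^2q^m)_k}(\beta q^{M+m})^k,
\]
where $h_m=\beta^m(q)_m(\beta,\beta)_\infty/\bigl((1-\beta q^m)(\beta^2)_m(q,\beta^2)_\infty\bigr)$. By (i), columns $p_{n,i}$ with different values of $n+i$ are therefore orthogonal.

For fixed $m$, the factor after $h_m$ is the $q$-Racah weight on $0\le k\le\min(m,M)$ with parameters $(q^{-M-1},q^{-m}/\beta,\beta/q,\beta/q)$. The corresponding $q$-Racah polynomial of degree $i$ is $\rho_k(m-i,i)$. So all columns are mutually orthogonal.

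The squared norm of $p_{0,0}$ is $h_0$. Multiplication by $x$ is symmetric, so \eqref{eq:recbeta} determines the quotients of the squared norms of neighbouring columns. These are the quotients of the stated expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ultra}\,{\rm(iii)}]
The recurrence \eqref{eq:recbeta} is invariant under $i\mapsto M-i$. So $J$ commutes with $P_n^{(\beta)}$ and $Q_n^{(\beta)}$. The vectors
\[
p^\epsilon_{n,i}=p_{n,i}+(-1)^\epsilon p_{n,M-i},\qquad i=M-N+j,\quad0\le j\le N,
\]
lie in the $(-1)^\epsilon$-eigenspace, and they form a basis of it for $n=0$. They satisfy \eqref{eq:recbeta}. At $j=0$ the vector $p^\epsilon_{n,i-1}$ equals $p^\epsilon_{n,i+1}$, $(-1)^\epsilon p^\epsilon_{n,i}$ or $0$, according as $\epsilon+\epsilon'=0$, $1$ or $2$. We call this the folded recurrence, and compare it with \eqref{eq:rec}.

The parameters in (iii) are admissible, with $e=\beta q^{M-N}$, $\tau=\beta^2q^M$ and $\sigma=q^{\epsilon+\epsilon'}$. So $\Delta_{n,j}=(1-\beta q^{n+i})(1-\beta q^{n+M-i})$. In all four cases
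\[
(1-\sigma y)(1-qy)\,\Pi_1(y/\beta)=(1-\sigma y^2)(1-q\sigma y^2)^2(1-q^2\sigma y^2).
\]
Taking $y=\beta q^{N+n}$ and $y=q^j$ gives
\begin{align*}
\alpha_n\gamma_{n+1}&=(1-\beta q^n)(1-\beta^2q^{M+n})(1-q^{n+1})(1-\beta q^{M+n+1}),\\
\kappa_j^+\kappa_{j+1}^-&=\beta(1-\beta q^i)(1-q^{M-i})(1-q^{i+1})(1-\beta q^{M-i-1}).
\end{align*}
The exception is $j=\epsilon=\epsilon'=0$, where direct substitution gives an extra factor $2$ in the second line. These are exactly the products of opposite off-diagonal coefficients in the folded recurrence.

It remains to compare the diagonal coefficients. For $\epsilon=0$ the coefficients $\alpha_n$ and $q^n\kappa_j^+$ themselves agree with those of the folded recurrence, and hence all off-diagonal coefficients agree. Both recurrences have a constant solution at $x=\mu(\sqrt\beta)$, so the diagonal coefficients agree as well.

For $\epsilon=1$ we use that $(X_n)_{j,j}$ is symmetric in $a,b,c,d$ and changes sign when all four do. The parameters for $(\epsilon,\epsilon')=(1,0)$ are a permutation of the negatives of those for $(0,1)$, and the folded diagonal coefficients in these two cases differ by a sign too. For $(1,1)$ the set of parameters is its own negative, so the diagonal coefficients vanish, as they do in the folded recurrence.

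So the two recurrences differ by a rescaling of the columns, and their monic polynomials are conjugate by a constant diagonal matrix. This matrix is determined by the quotients of $\kappa_j^+K_j/K_{j+1}$ and $\sqrt\beta(1-\beta q^i)(1-q^{M-i})$, which do not depend on $\beta$. The last statement of (iii) follows from Theorems \ref{thm:ortho} and \ref{thm:shift}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AldeKdlR} N.~Aldenhoven, E.~Koelink, A.M.~de los R\'ios, \emph{Matrix-valued little $q$-Jacobi polynomials}, arXiv:1308.2540.

\bibitem{AldeKR} N.~Aldenhoven, E.~Koelink, P.~Rom\'an, \emph{Matrix-valued orthogonal polynomials related to the quantum analogue of $(\mathrm{SU}(2)\times\mathrm{SU}(2),\diag)$}, Ramanujan J. \textbf{43} (2017), 243--311, arXiv:1507.03426.

\bibitem{AskeW} R.~Askey, J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

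\bibitem{BaseTVZ} P.~Baseilhac, S.~Tsujimoto, L.~Vinet, A.~Zhedanov, \emph{The Heun-Askey-Wilson algebra and the Heun operator of Askey-Wilson type}, arXiv:1811.11407.

\bibitem{CaldC} C.~Calder\'on, M.M.~Castro, \emph{Structural formulas for matrix-valued orthogonal polynomials related to $2\times2$ hypergeometric operators}, arXiv:2105.06991.

\bibitem{GaspR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem{Gero} J.S.~Geronimo, \emph{Scattering theory and matrix orthogonal polynomials on the real line}, Circuits Systems Signal Process. \textbf{1} (1982), 471--495.

\bibitem{GrunPT} F.A.~Gr\"unbaum, I.~Pacharoni, J.~Tirao, \emph{Matrix valued spherical functions associated to the complex projective plane}, J. Funct. Anal. \textbf{188} (2002), 350--441.

\bibitem{Gust} R.A.~Gustafson, \emph{Some $q$-beta and Mellin-Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 69--119.

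\bibitem{Isma} M.E.H.~Ismail, \emph{A simple proof of Ramanujan's ${}_1\psi_1$ sum}, Proc. Amer. Math. Soc. \textbf{63} (1977), 185--186.

\bibitem{KoekLS} R.~Koekoek, P.A.~Lesky, R.F.~Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{KoelvPR} E.~Koelink, M.~van Pruijssen, P.~Rom\'an, \emph{Matrix valued orthogonal polynomials related to $(\mathrm{SU}(2)\times\mathrm{SU}(2),\diag)$}, arXiv:1012.2719.

\bibitem{KoeldlRR} E.~Koelink, A.M.~de los R\'ios, P.~Rom\'an, \emph{Matrix-valued Gegenbauer polynomials}, arXiv:1403.2938.

\bibitem{KoelRZ} E.~Koelink, P.~Rom\'an, W.~Zudilin, \emph{An evolution of matrix-valued orthogonal polynomials}, Pacific J. Math. \textbf{338} (2025), 325--348.

\bibitem{Krat} C.~Krattenthaler, \emph{A new matrix inverse}, Proc. Amer. Math. Soc. \textbf{124} (1996), 47--59.

\bibitem{MeerS} S.~Meereboer, P.~Schl\"osser, \emph{Quantum matrix-spherical functions as orthogonal polynomials}, arXiv:2511.23367.

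\bibitem{PachZ} I.~Pacharoni, I.~Zurri\'an, \emph{Matrix Gegenbauer polynomials: the $2\times2$ fundamental cases}, arXiv:1309.6902.

\bibitem{vPruiR} M.~van Pruijssen, P.~Rom\'an, \emph{Deformation of matrix-valued orthogonal polynomials related to Gelfand pairs}, arXiv:1610.01257.

\bibitem{Terw} P.~Terwilliger, \emph{Two relations that generalize the $q$-Serre relations and the Dolan-Grady relations}, in: Physics and Combinatorics 1999, World Scientific, 2001, 377--398.

\end{thebibliography}

\end{document}
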